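# Quasi-likelihood inference for asymmetric GARCH(p, q) models on and beyond the boundary of stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-maximum likelihood estimator (QMLE) of asymmetric power GARCH models of any order when the top Lyapunov exponent $\gamma_0$ is nonnegative. All parameters other than the intercept, including the power, are estimated with strong consistency and asymptotic normality. No additional condition is needed at $\gamma_0=0$, and the condition previously used there is shown never to hold. At $\gamma_0=0$ the intercept is estimable too. Its QMLE has a mixed normal limit at the rate $n^{1/4}$, this rate is optimal for Gaussian noise, and the usual $t$-ratio is asymptotically standard normal.

## 1. Introduction

The QMLE of strictly stationary GARCH models is well understood; see Berkes, Horváth and Kokoszka (2003) and, for asymmetric power models, Pan, Wang and Tong (2008) and Hamadeh and Zakoïan (2011). The nonstationary theory began with Jensen and Rahbek (2004a, b), who held the intercept fixed in first-order models. Chan and Ng (2009) used Oseledec's theorem to obtain weak consistency and asymptotic normality for explosive standard GARCH$(p,q)$ models. Francq and Zakoïan (2012) treated the unrestricted QMLE of the GARCH(1,1) model. Francq and Zakoïan (2013), hereafter FZ, extended this to the asymmetric power GARCH(1,1) model and left higher orders open.

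The boundary of the stationarity region has proved the hardest case. There, Theorem 3.1 of FZ gives weak consistency, on a parameter space restricted by the unknown parameter and noise law. Its asymptotic normality statement also requires their Assumption A2, recalled in (2.2) below, which Wang et al. (2022) use as well. Tao, Gong and Li (2024) report simulations suggesting that this type of assumption fails, and leave the boundary case open. Li et al. (2018) cover a zero exponent in a different model, which has no intercept.

We consider the model, for $t\ge1$,

$$
\epsilon_t=h_t^{1/\delta_0}\eta_t,\qquad
h_t=\omega_0+\sum_{i=1}^q\{\alpha_{0i+}(\epsilon_{t-i}^+)^{\delta_0}+\alpha_{0i-}(\epsilon_{t-i}^-)^{\delta_0}\}+\sum_{j=1}^p\beta_{0j}h_{t-j}.\tag{1.1}
$$

Here $q\ge1$, $p\ge0$, $x^\pm=\max(\pm x,0)$, the initial values are fixed, and $(\eta_t)_{t\in\mathbb Z}$ is i.i.d. with $E\eta_1^2=1$. As in FZ's estimation results, all parameters are positive.

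We have two aims. The first is to prove strong consistency and asymptotic normality for every order and every $\gamma_0\ge0$, without the extra hypotheses above. The second is to determine what can be learned about $\omega_0$. FZ conclude that no inference on it is possible when $\gamma_0\ge0$. We find that this conclusion must be restricted to $\gamma_0>0$.

Section 2 describes the volatility outside the stationarity region. Section 3 gives the asymptotic theory of the QMLE, and Section 4 deals with testing and local alternatives. Section 5 contains the proofs, and Section 6 lists what remains open.

## 2. The volatility outside the stationarity region

Let $r=\max(p,q)$, set the coefficients absent from (1.1) to zero, and put

$$a_i(x)=\alpha_{0i+}(x^+)^{\delta_0}+\alpha_{0i-}(x^-)^{\delta_0}+\beta_{0i}.$$

Let $A(x)$ be the $r\times r$ matrix with first column $(a_1(x),\dots,a_r(x))'$, ones on the superdiagonal and zeros elsewhere. The top Lyapunov exponent is

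$$\gamma_0=\lim_{t\to\infty} t^{-1}\log\|A(\eta_t)\cdots A(\eta_1)\|\quad\text{a.s.}$$

Strict stationarity corresponds to $\gamma_0<0$ [Bougerol and Picard (1992)]. We assume throughout:

**B1.** The support of $\eta_1$ has at least three points and meets both $(0,\infty)$ and $(-\infty,0)$.

**B2.** If $p=0$, then $E|\eta_1|^{-\nu}<\infty$ for some $\nu>0$.

B1 is Assumption A1 of FZ. B2 concerns only pure ARCH models, and holds if $\eta_1$ has a bounded density near zero.

Write $X_t\approx0$ if $n^{-1}\sum_{t\le n}\min(1,\|X_t\|)\to0$ a.s., and let $\mathcal F_t=\sigma(\eta_u,u\le t)$.

**Proposition 2.1.** *Let $\gamma_0\ge0$. There is a positive, stationary, ergodic and $(\mathcal F_t)$-adapted sequence $(x_t)$ with $E\log x_t=\gamma_0$ and $h_{t+1}/h_t-x_t\approx0$. Define $(g_t)_{t\in\mathbb Z}$ by $g_1=1$ and $g_{t+1}=x_tg_t$, and put $S_t=\log g_t$ and $S_n^*=\max_{1\le t\le n}(-S_t)$.*

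*(i) If $\gamma_0>0$, then $\liminf t^{-1}\log h_t\ge\gamma_0$ a.s.*

*(ii) If $\gamma_0=0$, then $n^{-1/2}S_n^*\xrightarrow{d}|\mathcal N(0,\sigma_S^2)|$ for some $\sigma_S>0$. For every $\nu>0$ there is a constant $\chi_\nu\in(0,\infty)$ such that*

$$
\frac1{S_n^*}\sum_{t=1}^nh_t^{-\nu}\to\chi_\nu\quad\text{a.s.},\qquad E\sum_{t=1}^nh_t^{-\nu}=O(\sqrt n).\tag{2.1}
$$

Informally, when $\gamma_0=0$, $\log h_t$ resembles the walk $S_t$ reflected at its running minimum, and $S_n^*$ is its local time. The proof cuts time into i.i.d. blocks over which the matrix product contracts. This device comes from the theory of critical affine recursions; see Babillot, Bougerol and Élie (1997) and, for nonnegative matrices, Brofferio, Peigné and Pham (2020). Square-root occupation laws go back to Darling and Kac (1957).

**Corollary 2.1.** *Let $p=q=1$ and $\gamma_0=0$. Then Assumption A2 of FZ,*

$$
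E\Big\{1+\sum_{i=1}^{t-1}a_1(\eta_1)\cdots a_1(\eta_i)\Big\}^{-1}=o(t^{-1/2}),\tag{2.2}
$$

*does not hold.*

Thus no model satisfies the hypotheses of the asymptotic normality statement in Theorem 3.1(iii) of FZ. Their degenerate example $a_1(\eta_1)=1$ is excluded by B1. The order $t^{-1/2}$ for expectations like (2.2) is familiar from branching processes in random environments [Kozlov (1976)].

## 3. Asymptotic properties of the QMLE

Write $\theta=(\omega,\vartheta')'$, where $\vartheta$ collects the $\alpha_{i\pm}$, the $\beta_j$ and, if it is estimated, $\delta$. Otherwise $\delta=\delta_0$. The parameter space is $\Theta=[\underline\omega,\overline\omega]\times\Xi$. It contains $\theta_0$, with $\underline\omega>0$ and $\Xi$ any compact set of vectors with positive entries. The product form keeps $\hat\vartheta_n$ interior even when $\hat\omega_n$ does not converge.

With arbitrary fixed initial values, let

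$$\sigma_t^\delta(\theta)=\omega+\sum_{i=1}^q\{\alpha_{i+}(\epsilon_{t-i}^+)^\delta+\alpha_{i-}(\epsilon_{t-i}^-)^\delta\}+\sum_{j=1}^p\beta_j\sigma_{t-j}^\delta(\theta).$$

The QMLE $\hat\theta_n=(\hat\omega_n,\hat\vartheta_n')'$ is any measurable minimizer over $\Theta$ of

$$L_n(\theta)=\sum_{t=1}^n\ell_t(\theta),\qquad \ell_t(\theta)=\frac{\epsilon_t^2}{\sigma_t^2(\theta)}+\log\sigma_t^2(\theta).$$

Put $\mathcal A_\pm(z)=\sum_i\alpha_{i\pm}z^i$ and $\mathcal B(z)=1-\sum_j\beta_jz^j$, with a subscript $0$ at $\theta_0$. We add the identifiability conditions:

**B3.** No root is common to all three of $\mathcal A_{0+}$, $\mathcal A_{0-}$ and $\mathcal B_0$.

**B4.** If $\delta$ is estimated, the support of $\eta_1$ has three nonzero points of the same sign, and $(p,q)\ne(0,1)$.

For $p=q=1$ and known $\delta$, conditions B2–B4 hold automatically.

### 3.1. Consistency and asymptotic normality of $\hat\vartheta_n$

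Define $c_{j\pm}(\vartheta)$ by $\mathcal A_\pm(z)/\mathcal B(z)=\sum_{j\ge1}c_{j\pm}z^j$, and set

$$
v_t(\vartheta)=\sum_{j\ge1}\{c_{j+}(\eta_{t-j}^+)^\delta+c_{j-}(\eta_{t-j}^-)^\delta\}\Big(\frac{g_{t-j}}{g_t}\Big)^{\delta/\delta_0},\qquad \bar z_t(\vartheta)=\frac2\delta\log v_t(\vartheta).
$$

Let $d_t=\partial_\vartheta\bar z_t(\vartheta_0)$, $\mathcal I=Ed_td_t'$ and $\kappa_\eta=E\eta_1^4$. By B1, $\kappa_\eta>1$.

**Theorem 3.1.** *Assume B1–B4 and $\gamma_0\ge0$.*

*(i) $\hat\vartheta_n\to\vartheta_0$ a.s.*

*(ii) If also $\kappa_\eta<\infty$ and $\theta_0$ is interior to $\Theta$, then $\mathcal I$ is finite and positive definite, and*

$$\sqrt n(\hat\vartheta_n-\vartheta_0)\xrightarrow{d}\mathcal N\{0,(\kappa_\eta-1)\mathcal I^{-1}\}.$$

Even for $p=q=1$, this improves Theorems 3.1 and 6.1 of FZ. It removes A2, the bound $\beta<\|1/a_1(\eta_1)\|_s^{-1}$ (for some $s>1$) on $\Theta$, the conditions $P(\eta_1=0)=0$ and $E|\log\eta_1^2|<\infty$, and their Assumption A4. Consistency at the boundary is now strong.

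As in FZ, we approximate $\sigma_t^\delta(\theta)/h_t^{\delta/\delta_0}$ by a stationary process, but only outside a set of times of density zero. An error in $\omega$ perturbs the normalized score for $\vartheta$ by roughly $|\hat\omega_n-\omega_0|\,n^{-1/2}\sum_t h_t^{-1}$. Assumption A2 was meant to make $n^{-1/2}\sum_t h_t^{-1}$ vanish, which (2.1) rules out. We show instead that $\hat\omega_n-\omega_0$ vanishes.

### 3.2. The intercept at the boundary

**Theorem 3.2.** *Under the assumptions of Theorem 3.1(ii), if $\gamma_0=0$, then*

$$
\Big(\sqrt n(\hat\vartheta_n-\vartheta_0),\ n^{1/4}(\hat\omega_n-\omega_0)\Big)\xrightarrow{d}\Big(\mathcal G,\ \sqrt{(\kappa_\eta-1)/\mathcal V}\;N\Big).
$$

*Here $\mathcal G$ has the Gaussian law of Theorem 3.1, $\mathcal V$ is distributed as $4\chi_2\{\delta_0\mathcal B_0(1)\}^{-2}|\mathcal N(0,\sigma_S^2)|$, and $N$ is standard normal and independent of $(\mathcal G,\mathcal V)$.*

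Mixed normal limits of this kind are typical of null recurrent models [Höpfner and Löcherbach (2003)].

### 3.3. Estimating the asymptotic variance

Let $\hat\eta_t=\epsilon_t/\sigma_t(\hat\theta_n)$, $\hat\kappa_\eta=n^{-1}\sum_t\hat\eta_t^4$, and

$$
\hat{\mathcal J}=\frac1n\sum_{t=1}^n\partial_\theta\log\sigma_t^2(\hat\theta_n)\,\partial_{\theta'}\log\sigma_t^2(\hat\theta_n),\qquad
\hat{\mathcal I}=\hat{\mathcal J}_{\vartheta\vartheta}-\hat{\mathcal J}_{\vartheta\omega}\hat{\mathcal J}_{\omega\omega}^{-1}\hat{\mathcal J}_{\omega\vartheta}.
$$

**Theorem 3.3.** *Under the assumptions of Theorem 3.1(ii), $\hat\kappa_\eta\to\kappa_\eta$ and $\hat{\mathcal I}\to\mathcal I$ in probability. If $\gamma_0=0$, then also*

$$
\frac{\sqrt n(\hat\omega_n-\omega_0)}{\{(\hat\kappa_\eta-1)(\hat{\mathcal J}^{-1})_{\omega\omega}\}^{1/2}}\xrightarrow{d}\mathcal N(0,1).
$$

These are the standard errors of the stationary theory. They therefore remain valid for $\vartheta_0$ when $\gamma_0\ge0$, and for $\omega_0$ when $\gamma_0=0$.

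## 4. Testing and local alternatives

Theorems 3.1 and 3.3 justify the usual Wald tests on $\vartheta_0$, such as tests of symmetry, at any order. The strict stationarity test of FZ is calibrated at $\gamma_0=0$, where its justification relied on A2. The next result supplies a proof.

**Corollary 4.1.** *Let $p=q=1$, $\gamma_0=0$ and $\delta$ be known, under the assumptions of Theorem 3.1(ii). Let $\hat\gamma_n$ and $\hat\sigma_u^2$ be the empirical mean and variance of*

$$\hat u_t=\log\{\hat\alpha_{1+}(\hat\eta_t^+)^\delta+\hat\alpha_{1-}(\hat\eta_t^-)^\delta+\hat\beta_1\},\qquad t\le n.$$

*Then $\sqrt n\,\hat\gamma_n/\hat\sigma_u\xrightarrow{d}\mathcal N(0,1)$.*

We now ask whether another estimator of $\omega_0$ could do better.

**Proposition 4.1.** *Under the assumptions of Theorem 3.1(ii), let $\eta_1$ be standard normal and the initial values be known.*

*(i) If $\gamma_0=0$, the log-likelihood ratio of $(\omega_0+un^{-1/4},\vartheta_0)$ to $\theta_0$ converges in law under $\theta_0$ to $u\sqrt{\mathcal V/2}\,N-u^2\mathcal V/4$. Hence, for $u\neq0$, no estimator of the intercept has error $o_P(n^{-1/4})$ under both sequences of laws.*

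*(ii) If $\gamma_0>0$, the laws of $(\epsilon_t)_{t\ge1}$ under any two values of the intercept are equivalent. Hence no consistent estimator of the intercept exists.*

Part (ii) extends to all orders a finding of Francq and Zakoïan (2012). Part (i) shows that Proposition 5.2 of FZ fails at $\gamma_0=0$, since that proposition would give the limit $0$.

## 5. Proofs and complementary results

Below, $K$ is a generic positive constant, and $a\asymp b$ means $b/K\le a\le Kb$ uniformly in $t$ and $\theta$. The letter $Z$ denotes stationary sequences that are functions of $(\eta_t)$, hence ergodic. Such a sequence stays in a compact set outside a set of times of arbitrarily small density. This and the ergodic theorem give three rules.

* **(R1)** If $X_t-Z_t\approx0$ and $f$ is continuous on an open set containing the values of $Z_t$, then $f(X_t)-f(Z_t)\approx0$. The variables may be vectors, or continuous functions on a compact set.
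* **(R2)** Suppose that, for each $k$ and all large $t$, $\|X_t\|\le X_t^{(k)}+Z_t^{(k)}$, where $X_t^{(k)}\approx0$ and $Z_1^{(k)}\to0$ in probability as $k\to\infty$. Then $X_t\approx0$.
* **(R3)** Let $X_t-Z_t\approx0$ and let $Z_t'$ be integrable. If $X_t\ge Z_t'$, then $Z_t\ge Z_t'$ and $\liminf n^{-1}\sum X_t\ge EZ_1$ a.s. If $|X_t|\le Z_t'$, then $n^{-1}\sum|X_t-Z_t|\to0$ a.s.

By B2, or because $a_1\ge\beta_{01}$ when $p\ge1$, we can fix $\nu_0\in(0,1]$ with $Ea_1(\eta_1)^{-\nu_0}<\infty$. We also fix $\varepsilon_0>0$ with $P(\varepsilon_0\le|\eta_1|\le1/\varepsilon_0)>0$.

### 5.1. The volatility

Define $Y_t\in\mathbb R^r$ by $Y_{t,1}=h_t$ and, for $i\ge2$,

$$Y_{t,i}=\sum_{k=i}^r\{\alpha_{0k+}(\epsilon_{t+i-1-k}^+)^{\delta_0}+\alpha_{0k-}(\epsilon_{t+i-1-k}^-)^{\delta_0}+\beta_{0k}h_{t+i-1-k}\}.$$

Then $Y_{t+1}=A(\eta_t)Y_t+\omega_0e_1$, where $(e_i)$ is the canonical basis. We set $y_{r+1}=0$ for $y\in\mathbb R^r$.

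Choose $k_0$ such that each coefficient at lag $i+1$ is at most $k_0$ times the corresponding coefficient at lag $i$. The cone

$$\mathcal C=\{y\ge0:\ y_{i+1}\le k_0y_i\text{ for all }i\}$$

contains every $Y_t$ and is preserved by every $A(x)$. For $y\in\mathcal C$ we have $y_1e_1\le y\le y_1\bar y$, where $\bar y=(1,k_0,\dots,k_0^{r-1})'$.

For $s\le t$ let $\Pi_{t,s}=A(\eta_{t-1})\cdots A(\eta_s)$, with $\Pi_{s,s}=I$, and put

$$G_{t,s}=e_1'\Pi_{t,s}e_1,\qquad\Gamma_{t,s}=e_1'\Pi_{t,s}\bar y\asymp\|\Pi_{t,s}\|.$$

For $s\le u\le t$, and with $s\ge1$ in the last inequality, the cone bounds give

$$
G_{t,u}G_{u,s}\le G_{t,s}\le\Gamma_{t,u}G_{u,s},\qquad\Gamma_{t,s}\le\Gamma_{t,u}\Gamma_{u,s},\qquad h_t\ge G_{t,s}h_s.\tag{5.1}
$$

For $i\ge2$ we have $A(x)e_i=e_{i-1}$. So $e_1'\Pi_{t,s}e_i$ is either $0$ or $G_{t,s+i-1}\le G_{t,s}/G_{s+i-1,s}$. Therefore

$$
G_{t,s}\le\Gamma_{t,s}\le KG_{t,s}/\pi_s,\qquad\pi_s=\prod_{k=0}^{r-2}\min\{1,a_1(\eta_{s+k})\}.\tag{5.2}
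$$

Note that $E\pi_s^{-\nu_0}<\infty$, and that $\pi_s\ge1/K$ if $p\ge1$.

**Proof of Proposition 2.1.**

*Step 1: construction of $x_t$.* Let $\mathcal C_1=\{y\in\mathcal C:y_1=1\}$ and $\Pi\cdot y=\Pi y/(\Pi y)_1$. We use Birkhoff's (1957) theorem on Hilbert's projective distance. Nonnegative matrices do not increase this distance. A matrix with all entries in $[1/K,K]$ has an image of bounded diameter and contracts the distance by a factor less than one, both depending only on $K$.

A product of $r$ matrices $A(x)$, each with $\varepsilon_0\le|x|\le1/\varepsilon_0$, has such entries. On $\mathcal C_1$ the Euclidean distance is at most $K$ times the projective one. Counting these good products among $\lfloor(t-s)/r\rfloor$ disjoint blocks, we obtain

$$\operatorname{diam}(\Pi_{t,s}\cdot\mathcal C_1)\le\Delta_{t,s},\qquad E\Delta_{t,s}^{\nu_0}\le K\bar\rho^{\,t-s},$$

where $\bar\rho<1$ and $\Delta_{t,s}$ is a function of $\eta_s,\dots,\eta_{t-1}$.

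As $s\to-\infty$, the compact sets $\Pi_{t,s}\cdot\mathcal C_1$ decrease a.s. to a point $\xi_t$. Put $x_t=a_1(\eta_t)+\xi_{t,2}$. Then $A(\eta_t)\xi_t=x_t\xi_{t+1}$, so

$$G_{t,s}\le g_t/g_s\le\Gamma_{t,s}.\tag{5.3}$$

Since $|\log x_t|\le K+|\log a_1(\eta_t)|$, the variable $\log x_t$ is square integrable. By (5.2), (5.3) and the ergodic theorem, $E\log x_t=\gamma_0$. Part (i) follows from $h_t\ge\omega_0G_{t,1}\ge\pi_1g_t/K$.

*Step 2: martingale approximation when $\gamma_0=0$.* For $s<t$, replacing $\xi_t$ by $\Pi_{t,s+1}\cdot e_1$ changes $\log x_t$ by at most $K\{\Delta_{t,s+1}/a_1(\eta_t)\}^{\nu_0}$. The new variable and this bound are independent of $\mathcal F_s$. Hence $|E(\log x_t\mid\mathcal F_s)|\le K\bar\rho^{\,t-s}$.

Following Gordin (1969), put $R_t=\sum_{j\ge1}E(\log x_{t+j}\mid\mathcal F_t)$, which is bounded, and $D_t=\log x_t+R_t-R_{t-1}$. Then $(D_t)$ is a stationary ergodic martingale difference sequence, and

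$$\Big|S_{n+1}-\sum_{t=1}^nD_t\Big|\le K,\qquad|D_t|\le K+|\log a_1(\eta_t)|.\tag{5.4}$$

Let $\sigma_S^2=ED_1^2$, and suppose $\sigma_S=0$. Then $G_{t,1}\le K$ and $\Gamma_{t,1}\ge1/K$ a.s. for all $t$. By continuity, these bounds also hold for the powers of $A(x)$, for each $x$ in the support of $\eta_1$. The first bound excludes $\sum_ia_i(x)>1$ and the second excludes $\sum_ia_i(x)<1$. But $\sum_ia_i(x)=1$ has at most two solutions, contradicting B1. So $\sigma_S>0$.

The martingale invariance principle now gives the limit law of $n^{-1/2}S_n^*$, and hence $S_n^*\to\infty$ a.s. Doob's inequality gives $ES_n^*\le K\sqrt n$.

*Step 3: one block.* Let $0<\nu\le\nu_0$ and $\tau=\inf\{t>1:\Gamma_{t,1}\le1/2\}$. By (5.2), (5.3) and Step 2, $\tau<\infty$ a.s. We claim that

$$EH<\infty,\qquad\text{where }H=\sum_{t=1}^\tau G_{t,1}^{-\nu}.\tag{5.5}$$

By the central limit theorem for $S_t$, there is an $m$ such that $\mathcal E_t=\{\Gamma_{t+m,t}\le6^{-1/\nu}\}$ has probability at least $1/3$. Put $\zeta_t=G_{t,1}^{-\nu}\mathbf 1\{t<\tau\}$. This variable is independent of $\mathcal E_t$ and is at most $K\pi_1^{-\nu}$. By (5.1),

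$$6\zeta_t\mathbf 1_{\mathcal E_t}\le\zeta_{t+m}+K\pi_1^{-\nu}\mathbf 1\{t<\tau\le t+m\}.$$

Taking expectations and summing gives $2\sum_{t\le n}E\zeta_t\le\sum_{t\le n}E\zeta_t+Km$. Thus $\sum_tE\zeta_t<\infty$. Finally $G_{\tau,1}^{-\nu}\le\sum_t\zeta_t\,a_1(\eta_t)^{-\nu}$, and $\zeta_t$ is independent of $\eta_t$. This proves (5.5).

*Step 4: counting blocks.* Let $T_0=1$ and $T_{k+1}=\inf\{t>T_k:\Gamma_{t,T_k}\le1/2\}$. The blocks $(\eta_t:T_k\le t<T_{k+1})$ are i.i.d. Let $H_k$ be the copy of $H$ built from block $k$. By (5.1) and (5.3),

$$\sum_{T_k\le t<T_{k+1}}h_t^{-\nu}\le KH_k,\qquad S_{T_{k+1}}-S_{T_k}\le-\log2,\qquad\min_{T_k\le t\le T_{k+1}}(S_t-S_{T_k})\ge-\frac{\log H_k}{\nu}.$$

Since $h_t\ge\omega_0$, the first bound also holds with any larger exponent on the left.

The array $-\log G_{T_k,T_j}$ is subadditive and integrable. Kingman's (1968) theorem, with (5.2) and (5.3), gives $-S_{T_k}/k\to\mu\in[\log2,\infty)$ a.s. Let $k(n)=\max\{k:T_k\le n\}$. Since $\max_{j\le k}\log H_j=o(k)$, we get

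$$S_n^*/k(n)\to\mu\quad\text{a.s.},\qquad k(n)\le S_n^*/\log2.$$

As $H_k$ is independent of $\{T_k\le n\}$,

$$E\sum_{t\le n}h_t^{-\nu}\le K\,EH\cdot E\{k(n)+1\}\le K\sqrt n.$$

*Step 5: the ratio limit.* We have $Y_{T_{k+1}}=\tilde\Pi_kY_{T_k}+\tilde Y_k$, with $(\tilde\Pi_k,\tilde Y_k)$ a function of block $k$. On $\mathcal C$, the matrix $\tilde\Pi_k$ at least halves the first coordinate. Also $\tilde Y_k\in\mathcal C$, and by (5.1)

$$\tilde Y_{k,1}=\omega_0\sum_{T_k<u\le T_{k+1}}G_{T_{k+1},u}\le\omega_0\sum_{T_k<u\le T_{k+1}}G_{u,T_k}^{-1}\le\omega_0H_k^{1/\nu}.$$

This has a finite logarithmic moment. After extending the blocks to a two-sided i.i.d. sequence, the recursion therefore has a stationary solution, given by its backward series.

Let $\bar h_t$ be the volatility started from that solution. For any exponent $\nu>0$, the block sums of $\bar h_t^{-\nu}$ are stationary, ergodic, positive and integrable. For $t\ge T_k$,

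$$|h_t-\bar h_t|\le(h_1+\bar h_1)\,2^{-k}\,\Gamma_{t,T_k}\le K(h_1+\bar h_1)\,2^{-k}\,h_t/\pi_{T_k}.$$

Each $\pi_{T_k}$ has the law of $\pi_1$, so $\bar h_t/h_t\to1$ a.s. by the Borel–Cantelli lemma. The ergodic theorem shows that $\sum_{t\le n}h_t^{-\nu}/k(n)$ has a finite positive constant limit. This proves (2.1).

*Step 6: volatility ratios.* For all $\gamma_0\ge0$ we now have $1/h_t\approx0$, because $S_n^*=o(n)$ a.s. when $\gamma_0=0$. The vector $Y_t$ is the sum of $\Pi_{t,t-k}Y_{t-k}$ and a stationary vector, and the first term has first coordinate at least $G_{t,t-k}h_{t-k}$. Hence

$$\|Y_t/h_t-\xi_t\|\le\Delta_{t,t-k}+Z_t^{(k)}/h_{t-k}.$$

By (R1) and (R2), $Y_t/h_t-\xi_t\approx0$. It remains to note that $h_{t+1}/h_t=a_1(\eta_t)+Y_{t,2}/h_t+\omega_0/h_t$. ∎

**Proof of Corollary 2.1.** We have $h_t\ge\omega_0\sum_{u=1}^tG_{t,u}$, and this sum has the law of the expression in braces in (2.2). So (2.2) would give $E\sum_{t\le n}h_t^{-1}=o(\sqrt n)$, contradicting Proposition 2.1(ii). ∎

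### 5.2. Bounds and stationary approximations

From now on $\gamma_0\ge0$. Put

$$\varsigma_t=h_t^{1/\delta_0},\qquad F_t(\theta)=\{\sigma_t(\theta)/\varsigma_t\}^\delta,\qquad z_t(\theta)=\frac2\delta\log F_t(\theta),$$

so that $\ell_t=\eta_t^2e^{-z_t}+z_t+\log\varsigma_t^2$. Write $1/\mathcal B(z)=\sum_{j\ge0}\psi_jz^j$ and $b_t=\sum_{j<t}\psi_j$. Then

$$
\sigma_t^\delta(\theta)=\omega b_t+\sum_{j=1}^{t-1}\{c_{j+}(\epsilon_{t-j}^+)^\delta+c_{j-}(\epsilon_{t-j}^-)^\delta\}+\sum_{k=1}^r\iota_k(\vartheta)\psi_{t-k},\tag{5.6}
$$

where the smooth functions $\iota_k\ge0$ carry the initial values and $\psi_j=0$ for $j<0$. The same formula holds for $h_t$, at $\theta_0$ and with the true initial values. By "lag $j$" we mean the $j$th term of the middle sum together with $\omega\psi_{j-1}$. The last sum is assigned to lag $t$.

For $p\ge1$, let $\rho=\rho(\vartheta)>0$ solve $\sum_j\beta_j\rho^{-j}=1$. Put

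$$\lambda=\rho^{1/\delta},\qquad\lambda_*=e^{\gamma_0/\delta_0},\qquad\Xi_*=\{\vartheta\in\Xi:\lambda<\lambda_*\}.$$

Write $\rho_0,\lambda_0$ for the values of $\rho,\lambda$ at $\vartheta_0$. For $p=0$, put $\Xi_*=\Xi$. Finally, let $J_t=\min\{j\ge1:|\eta_{t-j}|\ge\varepsilon_0\}$, which is geometrically distributed.

**Lemma 5.1.**

*(i) $\vartheta_0\in\Xi_*$, and $z_t(\theta_0)\to0$ exponentially fast a.s.*

*(ii) $z_t(\theta)\ge-KJ_t$ on $\Theta$.*

*(iii) For each $m$, there are $\nu\in(0,1]$, a neighborhood $\Xi'$ of $\vartheta_0$ in $\Xi$, and a stationary $\mathcal F_{t-1}$-measurable $Z_t\in L^m$ with $Z_t\ge1$, such that on $[\underline\omega,\overline\omega]\times\Xi'$*

$$F_t^{-1}+e^{-z_t}+|z_t|+\|\partial_\vartheta z_t\|+\|\partial_\vartheta^2z_t\|\le Z_t,\qquad|\partial_\omega z_t|+\|\partial_\omega\partial_\vartheta z_t\|\le Z_th_t^{-\nu}.$$

*Proof.* If $p=0$, both $\sigma_t(\theta)$ and $\varsigma_t$ are $\asymp\max(1,|\epsilon_{t-1}|,\dots,|\epsilon_{t-q}|)$, and $z_t(\theta_0)=0$ for $t>q$. The lemma then holds with a constant $Z_t$. Assume $p\ge1$.

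Each $\psi_j\rho^{-j}$, $j\ge1$, is a convex combination of the $p$ preceding terms, and $\psi_j\ge\beta_1^j$. Hence $\psi_j\asymp\rho^j$ and $c_{j\pm}\asymp\rho^j$. These are polynomials of degree at most $j$ with nonnegative coefficients, so their derivatives of order $k$ are $O(j^k\rho^j)$. With $\bar\epsilon_t=\max(1,|\epsilon_t|)$ for $t\ge1$ and $\bar\epsilon_0=1$, (5.6) gives

$$\sigma_t^\delta(\theta)\asymp\sum_{j=1}^t(\lambda^j\bar\epsilon_{t-j})^\delta,\qquad h_t\asymp\sum_{j=1}^t(\lambda_0^j\bar\epsilon_{t-j})^{\delta_0}.\tag{5.7}$$

(i) Let $\mathbf w=(1,\rho_0^{-1},\dots,\rho_0^{1-r})'$. On $\mathcal C$ we have $\mathbf w'y\asymp y_1$, and

$$\mathbf w'A(x)y\ge\rho_0\,\mathbf w'y+\min(\alpha_{01+},\alpha_{01-})|x|^{\delta_0}y_1.$$

So, for some $c>0$,

$$G_{t,s}\ge K^{-1}\rho_0^{t-s}\prod_{u=s}^{t-1}(1+c|\eta_u|^{\delta_0}).\tag{5.8}$$

It follows that $\gamma_0>\log\rho_0$, that is, $\vartheta_0\in\Xi_*$. Moreover $|F_t(\theta_0)-1|\le K\rho_0^t/h_t$, which is exponentially small by (5.1) and (5.8).

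(ii) Write $J=J_t$. If $J<t$, the terms with $j>J$ in the expansion (5.7) of $h_t$ sum to at most $K\rho_0^Jh_{t-J}\le K(\lambda_0^J\bar\epsilon_{t-J})^{\delta_0}$. In all cases, therefore,

$$\varsigma_t\le KJ^{1/\delta_0}\max_{j\le J\wedge t}\lambda_0^j\bar\epsilon_{t-j}.$$

Comparing with (5.7) for $\sigma_t(\theta)$ gives

$$\varsigma_t/\sigma_t(\theta)\le KJ_t^{1/\delta_0}\max(1,\lambda_0/\lambda)^{J_t}.\tag{5.9}$$

This proves (ii).

(iii) By (5.9), $F_t^{-1}$ and $e^{-z_t}$ have stationary bounds with any prescribed moment once $\Xi'$ is small enough.

Put $y_{t,j}=\bar\epsilon_{t-j}/\varsigma_t$. Since $\bar\epsilon_{t-j}\le K\varsigma_{t-j+1}$, (5.1) gives $y_{t,j}\le KG_{t,t-j+1}^{-1/\delta_0}$. By (5.2), (5.3) and (5.8),

$$y_{t,j}\le K\min\Big\{\lambda_0^{-j}W_{t,j},\ \Big(\frac{g_{t-j+1}}{g_t}\Big)^{1/\delta_0}\Big\},\qquad W_{t,j}=\prod_{k=1}^{j-1}(1+c|\eta_{t-k}|^{\delta_0})^{-1/\delta_0}.\tag{5.10}$$

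Differentiation in $\delta$ produces factors $y^\delta|\log y|^k\le K(y^{\delta-\varepsilon}+y^{\delta+\varepsilon})$, for any small $\varepsilon>0$. So lag $j$ contributes at most

$$Kj^2\lambda^{j\delta}\,(y_{t,j}^{\delta-\varepsilon}+y_{t,j}^{\delta+\varepsilon})\tag{5.11}$$

to $F_t$ and to its first two $\vartheta$-derivatives. To $\partial_\omega F_t=b_t\varsigma_t^{-\delta}$ and its $\vartheta$-derivative it contributes at most $Kj\lambda^{j\delta}y_{t,j}^{\delta-2\varepsilon}\varsigma_t^{-\varepsilon}$.

Fix $\varepsilon'>0$. If $\varepsilon$ and $\Xi'$ are small enough, (5.10) bounds these two contributions by $K(1+\varepsilon')^jW_{t,j}^{\delta_0/2}$ and by the same quantity times $\varsigma_t^{-\varepsilon}$. For each $m'$, we have $\|W_{t,j}^{\delta_0/2}\|_{m'}=w^{j-1}$ with $w<1$. Choose $\varepsilon'$ with $(1+\varepsilon')w<1$, and sum over $j$. The chain rule and Hölder's inequality, with $m'$ large, give (iii). ∎

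Let $F_t^{(k)}$ and $v_t^{(k)}$ denote the sums of the first $k$ lags of $F_t$ and $v_t$.

**Lemma 5.2.**

*(i) For each $k$, $\sup_\Theta|F_t^{(k)}-v_t^{(k)}|\approx0$.*

*(ii) If $\Xi'\subset\Xi_*$ is compact, then $\bar z_t$ is a.s. twice continuously differentiable on $\Xi'$, and*

$$\sup_{[\underline\omega,\overline\omega]\times\Xi'}\|\partial_\vartheta^i z_t-\partial_\vartheta^i\bar z_t\|\approx0,\qquad i=0,1,2.$$

*(iii) If $\vartheta\in\Xi\setminus\Xi_*$, then $v_t(\vartheta)=\infty$ a.s.*

*Proof.* By Proposition 2.1 and (R1), $1/h_t\approx0$, and $h_{t-j}/h_t-g_{t-j}/g_t\approx0$ for each $j$. The functions $y^\delta\log^iy$ are continuous on $[0,\infty)$. This gives (i), and the same statement for the $\vartheta$-derivatives.

For $p\ge1$, bound the lags $j>k$ by (5.11), using the second bound in (5.10). The same bound applies to $v_t$, because $|\eta_{t-j}|^{\delta_0}g_{t-j}\le Kg_{t-j+1}$. Now $j^{-1}\log(g_{t-j}/g_t)\to-\gamma_0$ a.s., and $\sup_{\Xi'}\lambda<\lambda_*$. For small $\varepsilon$, the bounds are thus the terms of an a.s. convergent stationary series, uniformly on $\Xi'$. Since $v_t>0$ a.s., (R2) and (R1) give (ii). For $p=0$ there are only $q$ lags, and no tail bound is needed.

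For (iii), note that $v_t\ge u_t/K$, where

$$u_t=\sum_{j\ge1}\lambda^{j\delta}|\eta_{t-j}|^\delta(g_{t-j}/g_t)^{\delta/\delta_0},\qquad u_{t+1}=\lambda^\delta x_t^{-\delta/\delta_0}(u_t+|\eta_t|^\delta).$$

By ergodicity, $u_t$ is either a.s. infinite or a.s. finite. If it were finite, the increments of $\log u_t$ would have mean

$$\delta\log(\lambda/\lambda_*)+E\log(1+|\eta_t|^\delta/u_t)>0.$$

Then $u_t\to\infty$ a.s., which contradicts stationarity. ∎

Lemmas 5.1(i) and 5.2(ii) show that $\bar z_t(\vartheta_0)=0$. By (R3), the bounds of Lemma 5.1 pass to $\bar z_t$ and its derivatives. In particular $\|d_t\|\le Z_t$, so $\mathcal I$ is finite. The next argument adapts the identifiability proofs of the stationary theory.

**Lemma 5.3.** *If $\vartheta\in\Xi_*$ and $\bar z_t(\vartheta)=0$ a.s., then $\vartheta=\vartheta_0$. If $\mathbf u'd_t=0$ a.s., then $\mathbf u=0$.*

*Proof.* Suppose first that $\delta$ is estimated and that the three points in B4 are, say, positive. On $\{\eta_{t-1}>0\}$, with $y=\eta_{t-1}^{\delta_0}$,

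$$\frac{\delta_0}2\bar z_t(\vartheta)=\frac{\delta_0}\delta\log\{\alpha_{1+}y^{\delta/\delta_0}+\phi(\vartheta)\}-\log\{\alpha_{01+}y+\phi(\vartheta_0)\}.$$

Here $\phi$ is $\mathcal F_{t-2}$-measurable, and it is a.s. positive because $(p,q)\ne(0,1)$. By independence and continuity, an a.s. identity in $y$ and $\phi$ holds, for almost every $\phi$, at all three support points.

If $\delta\ne\delta_0$, the function $y\mapsto(\alpha_{1+}y^{\delta/\delta_0}+\phi)^{\delta_0/\delta}$ is strictly convex or strictly concave. It cannot agree with an affine function at three points. So $\bar z_t(\vartheta)=0$ forces $\delta=\delta_0$.

Similarly, writing $\alpha=\alpha_{01+}$ and $\phi=\phi(\vartheta_0)$, the equation $\mathbf u'd_t=0$ reads

$$\mathbf u_\delta\{\alpha y\log y-(\alpha y+\phi)\log(\alpha y+\phi)\}+(\text{affine function of }y)=0.$$

The expression in braces is strictly convex, so $\mathbf u_\delta=0$.

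Whether or not $\delta$ is estimated, both hypotheses now reduce to

$$\sum_{j\ge1}\{\dot c_{j+}(\eta_{t-j}^+)^{\delta_0}+\dot c_{j-}(\eta_{t-j}^-)^{\delta_0}\}\,g_{t-j}=0\quad\text{a.s.},$$

where the dot denotes the difference from $\vartheta_0$, or the derivative along $\mathbf u$. Suppose $j$ is the first index with a nonzero coefficient, and divide by $g_{t-j}$. The $j$th brace is then $\mathcal F_{t-j-1}$-measurable, hence constant. B1 forces $\dot c_{j+}=\dot c_{j-}=0$, a contradiction. So all the $\dot c_{j\pm}$ vanish.

In both cases this means $\dot{\mathcal A}_\pm\mathcal B_0=\mathcal A_{0\pm}\dot{\mathcal B}$. By B3, $\mathcal B_0$ divides $\dot{\mathcal B}$. As $\deg\dot{\mathcal B}\le p=\deg\mathcal B_0$ and $\dot{\mathcal B}(0)=0$, we get $\dot{\mathcal B}=0$, and then $\dot{\mathcal A}_\pm=0$. ∎

### 5.3. Asymptotic behavior of the QMLE

**Proof of Theorem 3.1(i).** The QMLE minimizes $Q_n(\theta)=n^{-1}\sum_t(\eta_t^2e^{-z_t}+z_t)$, and $Q_n(\theta_0)\to1$ a.s. By Wald's compactness argument, it suffices to find, for each $\vartheta_1\ne\vartheta_0$, a compact neighborhood $\Xi'$ in $\Xi$ such that

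$$\liminf_{n\to\infty}\ \inf_{[\underline\omega,\overline\omega]\times\Xi'}Q_n>1\quad\text{a.s.}$$

If $\vartheta_1\in\Xi_*$, Lemmas 5.1(ii) and 5.2(ii) and (R3) bound the left side below by $E\inf_{\Xi'}(\eta_1^2e^{-\bar z_1}+\bar z_1)$. As $\Xi'$ shrinks, this increases to $E\{e^{-\bar z_1(\vartheta_1)}+\bar z_1(\vartheta_1)\}$. The limit exceeds 1 by Lemma 5.3.

If $\vartheta_1\notin\Xi_*$, use $z_t\ge\max\{-KJ_t,(2/\delta)\log F_t^{(k)}\}$. By Lemma 5.2(i), the left side is at least

$$E\inf_{\Xi'}\max\{-KJ_1,(2/\delta)\log v_1^{(k)}\}.$$

Let $\Xi'$ shrink and then let $k\to\infty$. By monotone convergence and Lemma 5.2(iii), this bound tends to $+\infty$. ∎

**Proof of Theorems 3.1(ii) and 3.2.** Lemma 5.3 shows that $\mathcal I$ is positive definite.

*Step 1: expansion in $\vartheta$.* Apply Lemma 5.1(iii) with $m=24$ and a closed ball $\Xi'\subset\Xi_*$. Put

$$C_n=\sum_{t=1}^n(1+\eta_t^2)Z_t^3h_t^{-\nu}.$$

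On $[\underline\omega,\overline\omega]\times\Xi'$ we have $|\partial_\omega L_n|+\|\partial_\omega\partial_\vartheta L_n\|\le KC_n$. If $\gamma_0>0$, then $C_n=O(1)$ a.s. If $\gamma_0=0$, Hölder's inequality and (2.1) give

$$EC_n\le K\sum_{t\le n}(Eh_t^{-8\nu/7})^{7/8}\le Kn^{1/8}(\sqrt n)^{7/8}=Kn^{9/16}.\tag{5.12}$$

The Hessian

$$\partial_\vartheta^2\ell_t=(1-\eta_t^2e^{-z_t})\partial_\vartheta^2z_t+\eta_t^2e^{-z_t}\partial_\vartheta z_t\,\partial_{\vartheta'}z_t$$

is dominated by $K(1+\eta_t^2)Z_t^3$. By Lemma 5.2(ii), (R3) and the uniform ergodic theorem, $n^{-1}\partial_\vartheta^2L_n$ converges a.s. to a continuous function of $\vartheta$, uniformly on $[\underline\omega,\overline\omega]\times\Xi'$. The limit equals $\mathcal I$ at $\vartheta_0$.

By Lemma 5.1(i), $\partial_\vartheta L_n(\theta_0)=\sum_t(1-\eta_t^2)\partial_\vartheta z_t(\theta_0)+O(1)$ a.s. By (R3) and uniform integrability, $n^{-1}\sum_tE\|\partial_\vartheta z_t(\theta_0)-d_t\|^2\to0$. Orthogonality of martingale differences then lets us replace $\partial_\vartheta z_t(\theta_0)$ by $d_t$, with error $o_P(\sqrt n)$.

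For large $n$, $\partial_\vartheta L_n(\hat\theta_n)=0$. Moving from $\hat\theta_n$ to $(\hat\omega_n,\vartheta_0)$ and then to $\theta_0$, we obtain

$$
\{\mathcal I+o(1)\}\sqrt n(\hat\vartheta_n-\vartheta_0)=\frac1{\sqrt n}\sum_{t=1}^n(\eta_t^2-1)d_t+o_P(1)+O\Big(\frac{|\hat\omega_n-\omega_0|\,C_n}{\sqrt n}\Big).\tag{5.13}
$$

When $\gamma_0>0$, the martingale central limit theorem completes the proof.

Now let $\gamma_0=0$. From (5.12) and (5.13), $\hat\vartheta_n-\vartheta_0=O_P(n^{-7/16})$. Hence

$$\sup_\omega|\partial_\omega L_n(\omega,\hat\vartheta_n)-\partial_\omega L_n(\omega,\vartheta_0)|=O_P(n^{1/8}).\tag{5.14}$$

*Step 2: expansion in $\omega$.* For $p\ge1$ we have $\rho_0<e^{\gamma_0}=1$. For $p=0$, let $\rho_0$ be any number in $(0,1)$. Put

$$w_t=\frac2{\delta_0\mathcal B_0(1)h_t},\qquad U_n=\sum_{t=1}^n(\eta_t^2-1)w_t,\qquad V_n=\sum_{t=1}^nw_t^2.$$

By Proposition 2.1, $U_n=O_P(n^{1/4})$ and $V_n/\sqrt n\xrightarrow{d}\mathcal V$, with $\mathcal V>0$ a.s.

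Write $z_t(\omega)=z_t(\omega,\vartheta_0)$, with primes for $\omega$-derivatives in this step. We have

$$\sigma_t^{\delta_0}(\omega,\vartheta_0)=h_t+(\omega-\omega_0)b_t+O(\rho_0^t)\asymp h_t,\qquad b_t=1/\mathcal B_0(1)+O(\rho_0^t).$$

Uniformly in $\omega$, it follows that

$$|z_t|\le K,\quad z_t'\asymp w_t,\quad|z_t''|+|z_t'''|\le Kw_t,\quad z_t(\omega_0)=O(\rho_0^t),\quad z_t'(\omega_0)=w_t+O(\rho_0^t).$$

Decompose

$$\partial_\omega L_n(\omega,\vartheta_0)=M_n(\omega)+\sum_{t=1}^n(1-e^{-z_t})z_t',\qquad M_n(\omega)=\sum_{t=1}^n(1-\eta_t^2)e^{-z_t}z_t'.$$

For each $\omega$, $M_n'$ and $M_n''$ are martingales with second moments at most $K\,EV_n\le K\sqrt n$. Therefore

$$\sup_\omega|M_n'|\le K\int_{\underline\omega}^{\overline\omega}(|M_n'|+|M_n''|)\,d\omega=O_P(n^{1/4}).$$

Also $M_n(\omega_0)=-U_n+O_P(1)$.

By the mean value theorem, the second sum in the decomposition equals $(\omega-\omega_0)V_n(\omega)+O(1)$, where

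$$V_n(\omega)\ge V_n/K,\qquad V_n(\omega)=V_n\{1+O(|\omega-\omega_0|)\}+O(1).$$

Thus, uniformly in $\omega$,

$$\partial_\omega L_n(\omega,\vartheta_0)=-U_n+(\omega-\omega_0)\{V_n(\omega)+O_P(n^{1/4})\}+O_P(1).\tag{5.15}$$

Since $\hat\omega_n$ minimizes $L_n(\cdot,\hat\vartheta_n)$ over an interval containing $\omega_0$, we have $(\hat\omega_n-\omega_0)\,\partial_\omega L_n(\hat\theta_n)\le0$. With (5.14) and (5.15), this gives $\hat\omega_n-\omega_0=O_P(n^{-1/4})$.

The last term of (5.13) is therefore $O_P(n^{-3/16})$, which proves Theorem 3.1(ii). Moreover $\hat\omega_n$ is interior with probability tending to one, and the first-order condition gives

$$\hat\omega_n-\omega_0=U_n/V_n+o_P(n^{-1/4}).\tag{5.16}$$

*Step 3: the joint limit.* Define, for $u\in[0,1]$ and $u\ge0$ respectively,

$$\mathbb B_n(u)=n^{-1/2}\sum_{t\le nu}\begin{pmatrix}D_t\\(\eta_t^2-1)d_t\end{pmatrix},\qquad\mathbb W_n(u)=n^{-1/4}\sum_{t\ge1}(\eta_t^2-1)w_t\mathbf 1\{V_t\le u\sqrt n\}.$$

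The sequence $V_t$ is predictable, has bounded increments and tends to infinity. So the conditional variances in $\mathbb W_n(u)$ sum to $(\kappa_\eta-1)u+O(n^{-1/2})$, and the Lindeberg condition holds. By the martingale invariance principle [Jacod and Shiryaev (2003), Chapter VIII], each process converges to a Brownian motion.

Any linear combination of finitely many values of $\mathbb B_n$ and $\mathbb W_n$ is a sum of $(\mathcal F_t)$-martingale differences. By (5.4) and $\|d_t\|\le Z_t$, the conditional covariances between its two parts sum to $O(n^{-3/4}C_n)=o_P(1)$. The martingale central limit theorem and the Cramér–Wold device now show that $(\mathbb B_n,\mathbb W_n)$ converges to a pair $(\mathbb B,\mathbb W)$ of independent Brownian motions.

By (2.1) and (5.4), $V_n/\sqrt n$ is, up to $o_P(1)$, a continuous functional of $\mathbb B_n$. Its limit $\mathcal V$ is thus a function of $\mathbb B$, and so is the limit $\mathcal G$ in (5.13). Since $n^{-1/4}U_n=\mathbb W_n(V_n/\sqrt n)$, we conclude that

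$$\Big(\sqrt n(\hat\vartheta_n-\vartheta_0),\ \frac{V_n}{\sqrt n},\ \frac{U_n}{\sqrt{(\kappa_\eta-1)V_n}}\Big)\xrightarrow{d}(\mathcal G,\mathcal V,N),\tag{5.17}$$

with $N$ standard normal and independent of $(\mathcal G,\mathcal V)$. Together with (5.16), this proves Theorem 3.2. ∎

**Proof of Theorem 3.3.** We have $\hat\eta_t^4=\eta_t^4e^{-2z_t(\hat\theta_n)}$ and $\partial_\theta\log\sigma_t^2=\partial_\theta z_t$. The argument used for the Hessian gives $\hat\kappa_\eta\to\kappa_\eta$ and $\hat{\mathcal J}_{\vartheta\vartheta}\to\mathcal I$. Also $n\hat{\mathcal J}_{\vartheta\omega}=O(C_n)$.

If $\gamma_0>0$, the term $t=1$ gives $n\hat{\mathcal J}_{\omega\omega}\ge1/K$. Hence $\hat{\mathcal I}-\hat{\mathcal J}_{\vartheta\vartheta}=O(1/n)$.

If $\gamma_0=0$, then

$$n\hat{\mathcal J}_{\omega\omega}=\sum_t\{\partial_\omega z_t(\hat\omega_n,\vartheta_0)\}^2+O(\|\hat\vartheta_n-\vartheta_0\|C_n)=V_n\{1+o_P(1)\}.$$

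So $\|\hat{\mathcal J}_{\vartheta\omega}\|^2/\hat{\mathcal J}_{\omega\omega}=O_P(n^{-3/8})$. This gives $\hat{\mathcal I}\to\mathcal I$ and $(\hat{\mathcal J}^{-1})_{\omega\omega}=nV_n^{-1}\{1+o_P(1)\}$. The last claim follows from (5.16) and (5.17). ∎

### 5.4. Testing and local alternatives

**Proof of Corollary 4.1.** Put $f_t(\theta)=\log\{1-\omega/\sigma_t^\delta(\theta)\}$. The recursions give

$$\hat u_t=\log\frac{\sigma_{t+1}^\delta(\hat\theta_n)}{\sigma_t^\delta(\hat\theta_n)}+f_{t+1}(\hat\theta_n),\qquad\log a_1(\eta_t)=\log\frac{h_{t+1}}{h_t}+\log\Big(1-\frac{\omega_0}{h_{t+1}}\Big).$$

For $t\ge2$ we have $\sigma_t^\delta\ge(1+\beta_1)\omega$. So $\|\partial_\theta f_t\|\le KZ_t^2h_t^{-\nu}$ near $\theta_0$, and $f_t(\theta_0)-\log(1-\omega_0/h_t)=O(\rho_0^t)$. Summing,

$$n\hat\gamma_n-\sum_{t=1}^n\log a_1(\eta_t)=\frac\delta2\{z_{n+1}(\hat\theta_n)-z_1(\hat\theta_n)\}+O(\|\hat\theta_n-\theta_0\|C_{n+1})+O(1)=O_P(n^{5/16}).$$

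Moreover $|\hat u_t-\log a_1(\eta_t)|\le K\{\|\hat\vartheta_n-\vartheta_0\|+|z_t(\hat\theta_n)|\}$, and $n^{-1}\sum_tz_t^2(\hat\theta_n)\to0$ by Lemmas 5.1 and 5.2. Hence $\hat\sigma_u^2\to\operatorname{Var}\log a_1(\eta_1)>0$. The classical central limit theorem concludes. ∎

**Proof of Proposition 4.1.** With the true initial values, $-L_n/2$ is the log-likelihood up to a constant.

(i) Integrating (5.15) shows that the log-likelihood ratio equals

$$\frac u2n^{-1/4}U_n-\frac{u^2}4n^{-1/2}V_n+o_P(1).$$

Its limit follows from (5.17) with $\kappa_\eta=3$. The exponential of the limit has mean one, so the alternatives are contiguous by Le Cam's first lemma. An estimator with error $o_P(n^{-1/4})$ under both sequences would, under the alternatives, be within $o_P(n^{-1/4})$ of both $\omega_0$ and $\omega_0+un^{-1/4}$. This is impossible for $u\ne0$.

(ii) Take an interval $[\underline\omega,\overline\omega]$ containing both values. Under either of them, $\sum_t\sup_\omega|\partial_\omega\ell_t(\omega,\vartheta_0)|\le KC_\infty<\infty$ a.s. The likelihood ratio thus has a finite positive limit under both laws, so the laws are equivalent. A consistent estimator would converge a.s., along a subsequence, to different limits under the two laws, which equivalence forbids. ∎

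## 6. Concluding remarks

With the known stationary theory, these results describe the QMLE of model (1.1) for every value of $\gamma_0$. The dynamic parameters are estimated at the rate $\sqrt n$ throughout. The rate for the intercept is $\sqrt n$ inside the stationarity region and $n^{1/4}$ on its boundary. Outside, with Gaussian noise, the intercept cannot be estimated consistently.

Some questions remain. We assumed that all coefficients are positive, which excludes overfitted orders. Pure ARCH models need the mild condition B2, and the limit laws need $E\eta_1^4<\infty$. We have no closed form for $\chi_2$, although Theorem 3.3 makes one unnecessary for inference. Finally, a strict stationarity test for higher orders would need an estimator of $\sigma_S$, which we have not studied.
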